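# Cluster algebras from orbifolds: a short proof from two identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson, Shapiro and Tumarkin showed that the tagged arcs and tagged triangulations of an orbifold with a multi-lamination label the cluster variables and seeds of a cluster algebra, and that laminated lambda lengths realize this algebra. We give a short proof that does not assume the corresponding theorem for surfaces. We work in the orbifold universal cover and use one identity for quadrilaterals and one for monogons. The mutation rule for the whole extended exchange matrix follows from these identities.

## 1. The theorem

### Setting

An *associated orbifold* $O=(S,M,N,Q)$ is a compact connected oriented surface $S$ with three disjoint finite sets of distinguished points. The set $M$ of marked points is nonempty and meets every boundary component. Its interior points are the *punctures*. The *special points* $N$ and the *orbifold points* $Q$ are interior. As usual, we exclude spheres with at most three distinguished points, monogons with at most one interior point, and the empty digon and triangle.

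A *tagged arc* is a simple arc, up to isotopy, from a point of $M$ to a point of $M$, $Q$ or $N$. It is called *ordinary*, *pending* or *double*, respectively. An ordinary arc is not a boundary segment and does not cut out a monogon with fewer than two interior distinguished points. Each end at a puncture has a tag, $+$ (plain) or $-$ (notched). The two ends of a loop have equal tags.

Two distinct tagged arcs are *compatible* if they do not cross, share no endpoint in $N\cup Q$, and satisfy one of these conditions:

- their underlying arcs differ, and their tags agree at common punctures;
- they are *conjugate*: their underlying arcs agree, and their tags differ at exactly one end.

A *tagged triangulation* $T$ is a maximal compatible set. A *flip* replaces one of its arcs by another.

Surround each conjugate pair, each pending arc and each double arc of $T$ by a tight loop, called its *outline*. Every other arc is its own outline. The outlines cut $S$ into these monogons and triangles. For $j,k\in T$, count the triangles in which the outline of $k$ follows that of $j$ clockwise, minus those in which it follows counterclockwise. Multiply by 2 if $j$ is double, and also by 2 if $k$ is pending. The result is $b_{jk}$. This skew-symmetrizable matrix is the signed adjacency matrix $B(T)$ tabulated in [FeST, §3].

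A *lamination* is a finite collection of disjoint simple curves. Each end of a curve lies on $\partial S\setminus M$, spirals into a puncture, or lies at a point of $Q$. Trivial curves are excluded as in [FeST, FT]. In particular, no curve bounds a disc with at most one distinguished point, and none leaves a puncture and returns to it enclosing nothing.

Given a finite family $\mathbf L=(L_i)_{i\in I}$ of laminations, the matrix $\tilde B(T,\mathbf L)$ has additional rows $(b_{ik})_{k\in T}$, the shear coordinates of the $L_i$. Shear coordinates are recalled in §2. The laminated Teichmüller space $\overline{\mathcal T}(O,\mathbf L)$ and laminated lambda lengths are recalled in §3.

**Theorem** ([FeST, Theorem 9.1]). *There is a unique cluster algebra of geometric type over $\mathrm{Trop}(q_i:i\in I)$ such that:*

1. *its cluster variables $x_\gamma$ are in bijection with the tagged arcs $\gamma$;*
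2. *its seeds are the pairs $((x_\gamma)_{\gamma\in T},\tilde B(T,\mathbf L))$, in bijection with the tagged triangulations $T$;*
3. *its exchange graph is the flip graph.*

*For every lift of $\mathbf L$ to the opened orbifold, this algebra is realized by functions on $\overline{\mathcal T}(O,\mathbf L)$, with $x_\gamma$ the laminated lambda length of $\gamma$. For each $T$, the functions $(x_\gamma)_{\gamma\in T}$ and $(q_i)_{i\in I}$ give a homeomorphism onto $\mathbb R_{>0}^{T\sqcup I}$.*

Two conventions are needed for the statement to hold.

- If $S$ is closed and $|M|=1$, flips never change tags. As is standard, only plain arcs are then used.
- The paper [FeST] predates a correction to the normalization at opened punctures, recorded in the historical notes of [FT]. The rescaling factor printed in [FeST, §7] vanishes at a cusp. We use the corrected normalization, given in full in §3.

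### Previous proofs

The surface case is due to Fomin, Shapiro and Thurston [FST] and to Fomin and Thurston [FT]. The proof in [FeST] assumes that theory and repeats the argument of the memoir [FT], which goes through non-normalized exchange patterns. It adds eleven Ptolemy relations and their degenerate gluings. Each must be checked for ordinary, rescaled and tropical lambda lengths. The mutation rules for $B(T)$ and for shear coordinates are two further case inspections, left to the reader.

I know of no shorter proof of the full theorem. The recent treatment of punctured orbifolds for generalized cluster algebras [B+] also builds on [FST, FT]. General results based on scattering diagrams [CL, N] give the abstract structural consequences listed in §7. They do not give the description by arcs or the geometric realization.

### What is new

The contribution is the proof. It uses no theorem from [FeST], [FST] or [FT], and it includes the surface case. There are three simplifications.

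1. In the orbifold universal cover, a pending flip is an ordinary flip. Two identities (Lemmas 4 and 5) replace the lists of relations.
2. Matrix mutation, including the shear rows, is deduced from the transformation of cross-ratios (Proposition 7). This reverses the usual implication. No block decompositions or non-normalized patterns are needed.
3. Distinct arcs are distinguished by evaluating at a single point (Proposition 8).

The ingredients have the following sources. Dividing by tropical lambda lengths, and the two identities on surfaces, are from [FT]. Determinants, eigenvectors and cross-ratios are used as in Penner [P] and Fock–Goncharov [FG]. Tags are encoded by signs as in [BS]. Lemma 2 adapts Mosher's combing argument [M]. Proposition 8 uses an idea from the theory of friezes [FP, FeT]. Covers are used to prove expansion formulas in [PRS].

We assume three classical facts of hyperbolic geometry.

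**(F1)** Arcs have unique geodesic representatives, which intersect minimally. Maximal noncrossing systems are finite and lift to tessellations by ideal triangles. Minimal intersection numbers can be computed by separation in the universal cover.

**(F2)** Horocycles correspond $\mathrm{PSL}_2(\mathbb R)$-equivariantly to nonzero vectors of $\mathbb R^2$ up to sign, with $(s,0)$ corresponding to the horizontal line at height $s^2$. Horocycles $\xi,\eta$ at signed distance $\delta$ have lambda length $e^{\delta/2}=|\det(\xi,\eta)|$.

**(F3)** Glue finitely many ideal triangles. If the holonomy around a puncture is parabolic, that end is a cusp. Otherwise the metric completion adds a closed boundary geodesic, towards which the edges spiral [T, §3.4].

### Notation for mutation

Write $x_i=q_i$ for $i\in I$, and $[t]_+=\max(t,0)$. Products below run over $i\in T\sqcup I$. Mutation at $k$ replaces $x_k$ by $x_{k'}$, where
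$$x_kx_{k'}=\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}.\tag{1}$$
It negates row and column $k$, and changes the other entries to
$$b'_{ij}=b_{ij}+\phi(b_{ik},b_{kj}),\qquad \phi(s,t)=s[t]_++[-s]_+t.\tag{2}$$
Put $\hat y_k=\prod_i x_i^{b_{ik}}$.

**Until §6 we assume $N=\varnothing$.**

## 2. Triangulations in the universal cover

Fix an auxiliary complete finite-area hyperbolic metric on $S\setminus M$, with geodesic boundary and cone angles $\pi$ at $Q$. Let $\Gamma$ be the deck group of the orbifold universal cover. The *vertices* are the ideal points over $M$. If $v$ lies over a puncture, let $g_v$ be the generator of its stabilizer corresponding to one clockwise turn around the puncture. Objects in the same $\Gamma$-orbit are called *equivalent*.

An *ideal arc* is an orbit of pairwise noncrossing, nonboundary geodesics between vertices. There are three kinds:

- untagged ordinary arcs;
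- untagged pending arcs, whose geodesics are reversed by half-turns;
- *enclosing loops*, which cut out a once-punctured monogon.

An *ideal triangulation* $\Delta$ is a maximal noncrossing set of ideal arcs. We view it as a $\Gamma$-invariant tessellation. Its *edges* include the boundary geodesics.

**Lemma 1.** *A triangle of $\Delta$ with two equivalent sides has the form $(v,u,g_vu)$. All triangles at $v$ are equivalent to it, and $u$ is not equivalent to $v$. The edge $(u,g_vu)$ borders a second triangle, whose sides are pairwise inequivalent.*

*Proof.* The group $\Gamma$ has no elements of order three, so it acts freely on triangles. An element taking one side to another must therefore fix their common vertex $v$. It shifts the fan at $v$ by one step, so it is $g_v^{\pm1}$.

An element taking $v$ to $u$, composed with a suitable power of $g_v$, would preserve the triangle. This is impossible.

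If the last assertion failed, $O$ would consist of one or two such triangles. It would then be a once-punctured monogon or a sphere with three distinguished points. ∎

We call such a triangle *self-folded*, the vertex $v$ *enclosed*, and $uv$ a *radius*. Its third side is an enclosing loop. Conversely, a triangulation containing an enclosing loop contains the radius inside it. Both triangles on a radius are self-folded.

If $k\in\Delta$ is not a radius, deleting it leaves triangles and one orbit of quadrilaterals. So exactly one other ideal triangulation contains $\Delta\setminus\{k\}$. It uses the other diagonals, which form an arc $k'$, again not a radius. This is the *flip* of $\Delta$ at $k$.

**Lemma 2.** *Any two ideal triangulations are joined by flips that preserve their common arcs.*

*Proof.* It suffices to insert an ideal arc $\alpha\notin\Delta$ by flipping only arcs that cross it. Fix an oriented lift $vz$ of $\alpha$. Let $w(e)$ be the number of lifts of $\alpha$ crossing an edge $e$. Let $ab$ be the first edge crossed by $vz$, with adjacent triangles $vab$ and $abu$.

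The edge $ab$ is not a radius. Otherwise, after possibly exchanging $a$ and $b$, we would have $b=gv$ for a parabolic $g$ fixing $a$. The points $a,v,gv,z,gz$ would occur in this cyclic order, so $vz$ would cross its translate.

Flip $ab$ to $vu$. If $u=z$, we are done. Otherwise we may assume the cyclic order $v,a,z,u,b$. The first edge crossed is now $au$.

A lift of $\alpha$ that crosses $vu$ cannot cross $vz$, so it crosses $au$. The lift $vz$ itself crosses $au$ but not $vu$. Hence $w(vu)<w(au)$. Consider the sum of $w$ over all arcs of the triangulation except the first one crossed. The flip changes it by $w(vu)-w(au)<0$, so the process stops. ∎

Let $\epsilon$ assign a sign to each puncture. For an ideal arc $e$, let $e^\epsilon$ be $e$ tagged according to $\epsilon$, with one exception. A loop enclosing $p$ is replaced by its radius, tagged $-\epsilon(p)$ at $p$ and according to $\epsilon$ at its other end. The map $e\mapsto e^\epsilon$ is injective. Once $\epsilon$ is chosen, we use the same letter for $e$ and $e^\epsilon$.

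Reversing $\epsilon$ at an enclosed puncture leaves the set $\Delta^\epsilon$ unchanged. It exchanges the roles of the radius and the loop.

**Lemma 3.**

*(a) The tagged triangulations are the sets $\Delta^\epsilon$.*

*(b) Every $k\in T$ has a unique flip. To obtain it, write $T=\Delta^\epsilon$ with $k$ not a radius, and flip $\Delta$.*

*(c) The tagged triangulations containing a given tagged arc span a connected subgraph of the flip graph. The flip graph is connected, subject to the convention for closed $S$ with $|M|=1$.*

*Proof.* (a) If both tags occur at a puncture in a compatible set $C$, then the arcs of $C$ there form exactly one conjugate pair. Choose any $\epsilon$ such that $\epsilon(p)$ occurs at $p$ whenever $C$ has an end there. In each conjugate pair, replace the arc that disagrees with $\epsilon$ by the enclosing loop. Forget the tags and extend to an ideal triangulation $\Delta$. Then $C\subseteq\Delta^\epsilon$. All sets $\Delta^\epsilon$ are compatible, and they have the same size by Lemma 2.

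(b) No triangle has two sides in $k$. So $T\setminus\{k\}$ has an end tagged $\epsilon(p)$ at each puncture $p$. By the proof of (a), every completion of $T\setminus\{k\}$ is $(\Delta')^\epsilon$ for this same $\epsilon$. By injectivity, $\Delta'\supseteq\Delta\setminus\{k\}$.

(c) For triangulations containing $\gamma$, choose $\epsilon$ to agree with the tags of $\gamma$. Lemma 2 connects those with the same $\epsilon$. A puncture $p$ that is not an endpoint of $\gamma$ can be enclosed by a loop not crossing $\gamma$. In a triangulation containing this loop, we may reverse $\epsilon(p)$. This proves the first claim. The second follows in the same way, since every puncture can be enclosed when $|M|\ge2$. ∎

### Shear coordinates

Write $T=\Delta^\epsilon$ with $k$ not a radius. *The quadrilateral of $k$* has vertices $1,2,3,4$ in counterclockwise order, with diagonal $13$ a lift of $k$.

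Reverse the spirals of $L_i$ wherever $\epsilon=-$. Then $b_{ik}$ is the number of lifted curves crossing both $23$ and $41$, minus the number crossing both $12$ and $34$.

For ordinary arcs, this is the usual definition. For a pending arc, look in the surrounding digon. A strand that goes around the orbifold point and returns to the same side contributes $\pm2$. A strand ending at the point contributes $\pm1$. Other strands contribute zero. These are the values prescribed in [FeST, §6].

## 3. Laminated lambda lengths and the two identities

Open each puncture $p$ to a boundary circle $C_p$ with a marked point. In the universal cover, each vertex $v$ over $p$ becomes a boundary line $C_v$.

An *end* at $v$ is a symbol $z^\tau$, where $z\in C_v$ lifts the marked point and $\tau=\pm$ is a tag. A vertex over $\partial S$ has just one end. A lift of a tagged arc determines a pair of ends at distinct vertices. We define lengths for all such pairs.

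### Hyperbolic lengths

A point of the complete decorated Teichmüller space is a hyperbolic structure as before, except that each $C_p$ is either an oriented closed geodesic or collapsed to a cusp. Isotopies fix the circles $C_p$. A horocycle is chosen at each cusp and at each marked point of $\partial S$.

Put $\lambda(p)=e^{\pm\operatorname{length}(C_p)/2}$, with the plus sign for the clockwise orientation. At a cusp, $\lambda(p)=1$. The ends over $p$ receive horocycles as follows.

- At a cusp, $z^+$ receives the chosen horocycle, of length $h$ in the quotient. The end $z^-$ receives the horocycle of length $1/h$.
- At a geodesic, $z^+$ receives the horocycle through $z$ centred at the forward endpoint of $C_v$. The end $z^-$ receives the horocycle centred at the backward endpoint, at signed distance $2\log|\lambda(p)-\lambda(p)^{-1}|$ from the first.

Identify ends with vectors by (F2), and put $\lambda(\xi,\eta)=|\det(\xi,\eta)|$.

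### Tropical lengths

A *lift* of a lamination $L$ replaces its spirals by endpoints on the circles $C_p$. Let $e_p$ be the number of endpoints on $C_p$. Put $s_p=-1$ if $L$ spirals clockwise at $p$, and $s_p=1$ otherwise.

The lifts of the curves to the universal cover are the *leaves*. A curve ending at $Q$ gives leaves passing through the centres of half-turns. Let $d(y,z)$ be the number of leaves separating $y$ from $z$. This is the distance in the tree dual to the leaves.

No leaf has both endpoints on $C_v$. So $C_v$ traces a subtree $A_v$, which is a line translated by $g_v$ through distance $e_p$, or a single point if $e_p=0$. For $u\ne v$, the intersection $A_u\cap A_v$ is bounded, because each $\langle g_v\rangle$-orbit contains at most one leaf joining $C_v$ to $C_u$.

For $\xi=z^\tau$ at $v$, put
$$\xi_m=g_v^{\tau s_pm}z,\qquad r_m(z^+)=me_p,\qquad r_m(z^-)=(m-1)e_p.$$
For an end over $\partial S$, put $\xi_m=\xi$ and $r_m=0$. The *transverse measure* is
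$$l(\xi,\eta)=d(\xi_m,\eta_{m'})-r_m(\xi)-r_{m'}(\eta)\qquad(m,m'\gg0).$$
It is independent of large $m,m'$ because $A_u\cap A_v$ is bounded. For an arc that is already sufficiently twisted, it is the intersection number plus $e_p$ for each notched end at $p$.

Using a subscript $i$ for the data of $L_i$, define
$$c(\xi,\eta)=\prod_{i\in I}q_i^{-l_i(\xi,\eta)/2},\qquad c(p)=\prod_{i\in I}q_i^{-s_{p,i}e_{p,i}/2}.$$

### Their ratio

Both $\lambda$ and $c$ are $\Gamma$-invariant. For $\xi=z^\tau$ at a vertex $v$ over $p$, the definitions give
$$\lambda(g_v\xi,\eta)=\lambda(p)^\tau\lambda(\xi,\eta),\qquad c(g_v\xi,\eta)=c(p)^\tau c(\xi,\eta).\tag{3}$$

The *laminated Teichmüller space* $\overline{\mathcal T}(O,\mathbf L)$ consists of decorated structures together with $q\in\mathbb R_{>0}^I$, such that $\lambda(p)=c(p)$ at all punctures and $\lambda=c$ on all boundary segments. It has the weakest topology making the lambda lengths and the $q_i$ continuous. The *laminated lambda length* is
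$$x(\xi,\eta)=\lambda(\xi,\eta)/c(\xi,\eta).$$
By (3), it depends only on the two vertices and their tags. It therefore defines a function $x_\gamma$ for every tagged arc $\gamma$.

**Lemma 4 (monogon identity).** *For $z\in C_v$ and any end $\eta$ at another vertex,*
$$x(\eta,g_v\eta)=x(\eta,z^+)\,x(\eta,z^-).$$

*Proof.* We prove this for $\lambda$ and for $c$. For $\lambda$, it says that the two tags are the two linear factors of the quadratic form $\det(\eta,g_v\eta)$.

At a geodesic, $z^\pm$ are eigenvectors of $g_v$ with eigenvalues $\lambda(p)^{\pm1}$. Their determinant has absolute value $D=|\lambda(p)-\lambda(p)^{-1}|$. For $\eta=sz^++tz^-$, both sides equal $|st|D^2$.

At a cusp, take $z^+=(1,0)$. Then $z^-=(h,0)$ and $g_v(s,t)=(s\pm ht,t)$. For $\eta=(s,t)$, both sides equal $ht^2$.

For $c$, consider one lamination. Let $y=\eta_{m'}$ with $m'$ large, and let $\delta$ be its distance from $A_v$. No leaf is preserved by $g_v$, since peripheral curves and spheres with three points are excluded. So the paths from $y$ and from $g_vy$ to $A_v$ share no edge, and
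$$d(y,g_vy)=2\delta+e_p.$$
For large $m$ we also have
$$d(y,g_v^mz)+d(y,g_v^{-m}z)-(2m-1)e_p=2\delta+e_p.$$
Subtracting $2r_{m'}(\eta)$ from both gives $l(\eta,g_v\eta)=l(\eta,z^+)+l(\eta,z^-)$. ∎

Fix $T=\Delta^\epsilon$. Choose one end at each vertex, tagged according to $\epsilon$, and write $\lambda_{uv},l_{uv},c_{uv},x_{uv}$ for the resulting lengths. For an edge $uv$ of $\Delta$, Lemma 4 and the boundary conditions give
$$x_{uv}=\begin{cases}1&\text{on the boundary},\\ x_jx_k&\text{for the loop enclosing a conjugate pair }j,k,\\ x_k&\text{for any other arc }k.\end{cases}\tag{4}$$

**Lemma 5 (quadrilateral identity).** *In the quadrilateral of an arc $k$ that is not a radius,*
$$x_{13}x_{24}=x_{12}x_{34}\prod_{i\in I}q_i^{[b_{ik}]_+}+x_{23}x_{41}\prod_{i\in I}q_i^{[-b_{ik}]_+}.\tag{5}$$
*The ratio of the two terms on the right is*
$$\hat y_k=\frac{\lambda_{12}\lambda_{34}}{\lambda_{23}\lambda_{41}}.\tag{6}$$

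*Proof.* The Plücker relation for four cyclically ordered vertices is Ptolemy's relation,
$$\lambda_{13}\lambda_{24}=\lambda_{12}\lambda_{34}+\lambda_{23}\lambda_{41}.$$

Fix $L_i$, and replace each of the four ends $\xi$ by $\xi_m$ with $m$ large. Suppose that $n_+$ leaves separate $\{1,2\}$ from $\{3,4\}$, and $n_-$ leaves separate $\{2,3\}$ from $\{4,1\}$. Leaves are disjoint, so $n_+n_-=0$. All other leaves, and the terms $r_m$, cancel in the following expressions:
$$l_{13}+l_{24}-l_{12}-l_{34}=2n_+,\qquad l_{13}+l_{24}-l_{23}-l_{41}=2n_-.$$

Twisting the ends is equivalent to keeping them fixed and winding the lamination the opposite way. By the choice of $s_p$, this winding follows the spirals of $L_i$ where $\epsilon=+$ and reverses them where $\epsilon=-$. Once $m$ is large, further winding only adds strands that cut off a corner. Thus $n_+-n_-=b_{ik}$, and $n_\pm=[\pm b_{ik}]_+$. Dividing Ptolemy's relation by $c_{13}c_{24}$ gives (5).

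It remains to see that $x_{12}x_{34}/(x_{23}x_{41})=\prod_{j\in T}x_j^{b_{jk}}$. By (4), this is the definition of $B(T)$. Indeed, a self-folded triangle contributes two radii, which cancel. For pending $k$, the two triangles are lifts of a single triangle, which doubles the column. ∎

**Lemma 6 (coordinates).** *The functions $(x_i)_{i\in T\sqcup I}$ give a homeomorphism $\overline{\mathcal T}(O,\mathbf L)\to\mathbb R_{>0}^{T\sqcup I}$. In particular, they are algebraically independent.*

*Proof.* Fix positive values for these functions. By (4), they prescribe $\lambda=xc$ for all $\epsilon$-tagged ends of every edge of $\Delta$.

Three positive lambda lengths determine a counterclockwise triple of horocycles, uniquely up to $\mathrm{PSL}_2(\mathbb R)$. The dual graph of $\Delta$ is a tree. So we can place the horocycles of the chosen ends triangle by triangle, uniquely up to $\mathrm{PSL}_2(\mathbb R)$. Give $g_v^m\xi$ the vector $c(p)^{m\epsilon(p)}\xi$, as (3) requires.

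The prescribed lengths are $\Gamma$-invariant. By uniqueness, $\Gamma$ acts on this configuration by isometries. The triangles therefore glue to a hyperbolic structure on $S\setminus M$, with cone angles $\pi$ at $Q$.

The holonomy $g_v$ has eigenvector $\xi$ with eigenvalue $c(p)^{\epsilon(p)}$. By (F3), we get a cusp if $c(p)=1$ and a boundary geodesic otherwise. At a cusp, $\xi$ and its tag determine the chosen horocycle. At a geodesic, they determine the orientation and the position of the marked point on $C_v$. By (3), $\lambda(p)=c(p)$.

This constructs a point with the given coordinates. Every point arises in this way, by straightening the edges of $\Delta$, and every step was forced. So the map is bijective. The vectors of the $\epsilon$-tagged ends depend continuously on the coordinates. By Lemma 4, so do the lambda lengths with all other tags. ∎

## 4. Flips are mutations

**Proposition 7.** *If a flip replaces $k\in T$ by $k'\in T'$, then the variables and the extended matrices of $T$ and $T'$ are related by mutation at $k$.*

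*Proof.* Write the flip as $\Delta^\epsilon\to(\Delta')^\epsilon$. Primes refer to $T'$.

**Step 1: the exchange relation.** By Lemma 5, it suffices to cancel (5) down to an expression of $x_kx_{k'}$ as a sum of two coprime monomials. By (4), inequivalent edges that are not radii give coprime monomials. Consider the triangles $123,341$ of $\Delta$ and $234,412$ of $\Delta'$.

Suppose none is self-folded. Then $x_{13}x_{24}=x_kx_{k'}$, adjacent sides are inequivalent, and no side is a radius. So (5) already has the required form.

Otherwise, by symmetry, we may assume that $123$ is self-folded. Its loop is $13$, so $x_{12}=x_{23}$ and $x_{13}=x_kx_{12}$. By Lemma 1, the edges $34$ and $41$ are inequivalent and are not radii. Hence $234$ and $412$ are not self-folded, and $x_{24}=x_{k'}$. Cancelling $x_{12}$ gives the required form. This proves (1).

**Step 2: cross-ratios.** By (6), $\hat y'_{k'}=\hat y_k^{-1}$. We claim that for $j\ne k$,
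$$\hat y'_j=\hat y_j\,\hat y_k^{[b_{kj}]_+}(1+\hat y_k)^{-b_{kj}}.\tag{7}$$

*Case A: $j$ is conjugate to $k$ or to $k'$.* We show that $\hat y_j=\hat y'_j$ and $b_{kj}=b'_{k'j}=0$. By symmetry, assume that $j$ is conjugate to $k$.

The quadrilateral of the loop $k$ is $(u,w,gu,v)$, where $g=g_v^{\pm1}$ and $j=uv$. In $\Delta'$, the arc $j$ is no longer a radius, and its quadrilateral is $(u,w,v,g^{-1}w)$.

Let $u,w$ also denote the chosen ends at these vertices. Let $\xi$ be the chosen end at $v$, and let $\bar\xi$ have the opposite tag. To compute $\hat y_j$, reverse $\epsilon$ at the enclosed puncture, so that $j$ becomes the loop. Then (6) gives
$$\hat y_j=\frac{\lambda(u,w)\,\lambda(gu,\bar\xi)}{\lambda(w,gu)\,\lambda(\bar\xi,u)},\qquad
\hat y'_j=\frac{\lambda(u,w)\,\lambda(\xi,g^{-1}w)}{\lambda(w,\xi)\,\lambda(g^{-1}w,u)}.$$
As vectors, $g\xi=\mu\xi$ and $g\bar\xi=\mu^{-1}\bar\xi$ for some $\mu>0$. So both expressions equal $\mu\lambda(u,w)/\lambda(w,gu)$.

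Conjugate arcs have the same outline, so $b_{kj}=0$. Thus $\hat y'_j=\hat y_j$ is a monomial in the variables common to both seeds. By Lemma 6, $b'_{k'j}=0$.

*Case B: $j$ is conjugate to neither.* Choose $\epsilon$ so that neither $j$ nor $k$ is a radius of $\Delta$. Then $j$ is not a radius of $\Delta'$, since its loop would have to be $k'$. Let $1234$ now be the quadrilateral of $j$.

No two adjacent sides are lifts of $k$. If they met at $2$ or $4$, then $k$ would be a radius. If they met at $1$ or $3$, that vertex would be enclosed after flipping $j$, by Lemma 1. The edges of $\Delta$ there would alternate between lifts of $j$ and $k$, making $j$ a radius of $\Delta'$.

So exactly $|b_{kj}|$ sides are lifts of $k$. They are among $12,34$ if $b_{kj}>0$, and among $23,41$ if $b_{kj}<0$.

If $12$ or $23$ is a lift of $k$, the flip replaces the vertex $2$ by the vertex $5$ beyond that side. The quadrilateral of this lift is $1523$ or $2531$, respectively. By Ptolemy's relation in it, the cross-ratio of $j$ is multiplied by
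$$\frac{\lambda_{15}\lambda_{23}}{\lambda_{53}\lambda_{12}}=
\begin{cases}\hat y_k/(1+\hat y_k)&\text{for the side }12,\\ 1+\hat y_k&\text{for the side }23.\end{cases}$$
The same holds for $34$ and $41$. This proves (7).

**Step 3: compare exponents.** By (1), $1+\hat y_k=x_kx_{k'}\prod_i x_i^{-[-b_{ik}]_+}$. Substitute this into (7). The powers of $x_k$ cancel, leaving
$$\hat y'_j=x_{k'}^{-b_{kj}}\prod_{i\ne k}x_i^{\,b_{ij}+\phi(b_{ik},b_{kj})}.$$
The variables indexed by $T'\sqcup I$ are algebraically independent. So these exponents are the entries of column $j$ of $\tilde B(T',\mathbf L)$. Likewise, $\hat y'_{k'}=\hat y_k^{-1}$ shows that column $k$ is negated. ∎

## 5. Distinct arcs give distinct variables

**Proposition 8.** *At the point where $x_i=1$ for all $i\in T\sqcup I$, every tagged arc $\gamma\notin T$ has $x_\gamma\ge2$. Consequently, $\gamma\mapsto x_\gamma$ is injective.*

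*Proof.* Write $T=\Delta^\epsilon$. At this point $c=1$, so $x=\lambda$ and all punctures are cusps. By (4), all edges of $\Delta$ have lambda length 1.

If $uv$ is not an edge, let $ab$ be the first edge it crosses, starting from $u$. Ptolemy's relation gives $\lambda_{uv}=\lambda_{av}+\lambda_{bv}$. By induction on the number of crossings, $\lambda_{uv}\ge2$.

Each decorated triangle is isometric to the one given by $(1,0),(0,1),(1,1)$, whose horocyclic segments have length 1. So the length $h_p$ of the horocycle tagged $\epsilon(p)$ is the number of corners at $p$. It equals 1 exactly when $p$ is enclosed. Changing the tag from $\epsilon(p)$ to $-\epsilon(p)$ multiplies the vector by $h_p$. Hence, if $uv$ lifts $\gamma$,
$$x_\gamma=\lambda_{uv}\prod h_p,$$
with one factor for each end of $\gamma$ that disagrees with $\epsilon$.

If $x_\gamma<2$, then $uv$ is an edge, and $\gamma$ disagrees with $\epsilon$ at most at an enclosed puncture. This means $\gamma\in T$.

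Finally, suppose $x_\gamma=x_\beta$, and choose $T$ containing $\beta$. Then $\gamma\in T$, and Lemma 6 gives $\gamma=\beta$. ∎

## 6. Special points, and the end of the proof

Now allow $N\ne\varnothing$. The definitions of tagged arcs and compatibility treat $N$ and $Q$ alike. So Lemma 3 still gives unique flips and both connectivity statements.

Let $O^\circ$ be obtained by regarding the special points as punctures. Replacing each double arc by a conjugate pair turns $T$ into a tagged triangulation $T^\circ$ of $O^\circ$. No lamination spirals into a point of $N$. So these points are always cusps, and the two arcs of such a pair have equal tropical lengths and equal shear coordinates.

The definitions of [FeST] now read as follows. The space $\overline{\mathcal T}(O,\mathbf L)$ is the subspace of $\overline{\mathcal T}(O^\circ,\mathbf L)$ where the horocycles at $N$ have length 1. A double arc takes the laminated lambda length and the shear coordinates of either of its two representatives.

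The ratio of the two representatives' variables is the length of the horocycle. Thus, in the coordinates of $T^\circ$, the subspace is cut out by equating these two variables for each double arc. This proves Lemma 6 for $O$. The point used in Proposition 8 lies in the subspace, so that proposition also holds for $O$.

For Proposition 7, put $m_i=2$ if $i$ is a double arc, and $m_i=1$ otherwise. Let $b^\circ_{ij}$ be the entry of $\tilde B(T^\circ,\mathbf L)$ at any representatives of $i$ and $j$. It does not depend on the representatives, and by definition $b_{ij}=m_ib^\circ_{ij}$.

The flip at $k$ is obtained by flipping its $m_k$ representatives in turn. For a double arc, in the notation of Case A, this moves the conjugate pair from $uv$ to $wv$. The entry between the two representatives is zero, so mutating at one leaves the row and column of the other unchanged. Hence row and column $k$ are negated, and for $i,j\ne k$,
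$$b'_{ij}=m_i\bigl(b^\circ_{ij}+m_k\,\phi(b^\circ_{ik},b^\circ_{kj})\bigr)=b_{ij}+\phi(b_{ik},b_{kj}).$$
The last equality holds because $\phi$ is positively homogeneous in each argument. On the subspace, the exchange relation of either representative becomes (1). So Proposition 7 holds for $O$.

**Proof of the Theorem.** By Lemma 6, each $T$ gives a seed of functions on $\overline{\mathcal T}(O,\mathbf L)$, and these functions are global coordinates. By Lemma 3(b) and Proposition 7, the mutations of this seed are exactly the seeds of the flips of $T$. By Lemma 3(c), these seeds form one mutation class. By Proposition 8, distinct arcs give distinct variables, so distinct triangulations give distinct seeds. The algebra is unique because any one seed determines it. ∎

## 7. Arbitrary coefficients

The corollaries of the main theorem [FeST, Corollaries 9.2 and 9.3] also follow. We state them for the matrices $B(T)$, which [FeST] describes by gluing blocks and calls s-decomposable.

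**Corollary.** *Let $\mathcal A$ be a normalized cluster algebra with exchange matrix $B(T)$ and coefficients in any semifield. Its cluster complex is the complex of compatible tagged arcs, and its exchange graph is the flip graph. In particular:*

- *neither depends on the coefficients, and each seed is determined by its cluster;*
- *the seeds containing a given variable form a connected subgraph;*
- *a set of variables lies in a cluster if and only if each pair of them does.*

*Proof.* We first realize principal coefficients at $T$, using elementary laminations as in [FT]. Work in $O^\circ$.

For $k\in T$, let $L_k$ follow $k$, or its enclosing loop if $k$ is double. Slide its ends along the boundary or make them spiral, so that each lift $uv$ becomes a leaf separating the counterclockwise intervals of vertices $[u,v)$ and $[v,u)$. Then reverse the spirals at notched ends.

Choose $\epsilon$ agreeing with the tags of $k$, so that this reversal is undone when computing shear coordinates. In a quadrilateral $1234$ of $\Delta$, the leaf of the diagonal $13$ contributes $+1$. The leaf of any other edge contributes zero, since it separates at most one vertex from the rest.

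This computes every shear coordinate of $L_k$, except the one at $k$ itself when $k$ has a conjugate in $T$. In that case, first flip the conjugate. By Case A, column $k$ does not change, and the computation then applies. So the shear rows of $(L_k)_{k\in T}$ form the identity matrix, and the Theorem covers principal coefficients.

We now use the separation formulas of Fomin and Zelevinsky [FZ, Theorems 3.7 and 4.6]. They imply that variables or seeds which coincide with principal coefficients coincide with any coefficients. Hence the variables and seeds of $\mathcal A$ depend only on the corresponding arcs and triangulations.

Setting all coefficients equal to 1 sends these variables to those of the empty multi-lamination, which are distinct by the Theorem. This identifies the cluster complex and the exchange graph. The remaining assertions follow from Lemma 3(c) and from the fact that compatibility is a pairwise condition. ∎
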